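# Refuting random even k-XOR with a coefficient matrix: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ahn's theorem on strongly refuting random $k$-XOR, for even $k$, below the spectral threshold. Ahn's certificate uses a Kronecker power that is symmetrized and then rescaled. We observe that, up to an isometry and a scalar, this matrix is just the table of coefficients of a polynomial $F(x,y)^d$. Soundness is then immediate, and the norm bound needs only one count. The only probabilistic inequalities used are Markov's and Chebyshev's. The proof covers the same algorithm and the whole parameter range, and it improves the factor $\log^2 n$ in Ahn's density requirement to $\log(en/d)$.

## 1. The theorem

Let $k=2r$ be even, let $1\le d\le n$ be integers, and put $q=rd$. Logarithms are natural and $\|\cdot\|$ is the spectral norm.

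An instance of $k$-XOR consists of $m\ge 1$ clauses $x_{i_1}\cdots x_{i_k}=\pm1$, on distinct tuples $(i_1,\dots,i_k)\in[n]^k$. Let $P(x)$ be the fraction of clauses satisfied by $x\in\{\pm1\}^n$. In a *random* instance, each tuple independently carries a clause with probability $p$, and the signs are independent and uniform.

For $U,V\in[n]^r$, let $T_{UV}$ be the sign of the clause on the tuple $(U,V)$, or $0$ if there is no such clause. Put $S=(T+T^\top)/2$.

**Ahn's algorithm [1].** The *histogram* of a tuple $I\in[n]^q$ is the vector $\alpha$ in which $\alpha_i$ counts the occurrences of $i$ in $I$. Write $\alpha!=\prod_i\alpha_i!$. For $I,J\in[n]^q$ with histograms $\alpha,\beta$, define

$$
R_{IJ}=\frac{1}{\sqrt{\alpha!\,\beta!}}\cdot\frac1{(q!)^2}\sum_{\pi,\sigma}\big(S^{\otimes d}\big)_{\pi(I),\sigma(J)}, \tag{1}
$$

where $\pi,\sigma$ range over the permutations of the $q$ positions. The algorithm outputs

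$$
\widehat P=\frac12+\frac1{2m}\left(\frac{(n+q-1)!}{(n-1)!}\,\|R\|\right)^{1/d}. \tag{2}
$$

Set

$$
\lambda=p\,d^{\,r-1}n^r,\qquad L=\log(en/d)\ge1 .
$$

The clause density is then $pn^{k-1}=\lambda\,(n/d)^{k/2-1}$.

**Theorem.**

**(a)** *For every instance and every $x\in\{\pm1\}^n$, we have $|P(x)-\frac12|\le\widehat P-\frac12$.*

**(b)** *If $\lambda>1$, then with probability at least $1-5/n$ a random instance satisfies*

$$
\widehat P-\frac12\ \le\ 8e^{r+3}r^{(r+1)/2}\left(\sqrt{\frac L\lambda}+\frac L\lambda\right), \tag{3}
$$

*and consequently*

$$
\widehat P-\frac12\ \le\ 40e^3\cdot\frac{\log n}{\sqrt{\lambda}}\cdot\frac{e^{3k/4}(k/2+1)^{k/2}}{(k/2)^{k/4}}. \tag{4}
$$

*In particular, for fixed $k$, the algorithm certifies with high probability that $P(x)=\frac12\pm o(1)$ for all $x$ whenever $pn^{k-1}=\omega\big((n/d)^{k/2-1}\log(en/d)\big)$.*

Part (a) together with (4) is Ahn's main theorem [1, Theorem 2], including its dependence on $k$, with the absolute constant made explicit. The bound (3) is stronger.

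## 2. Previous results and what is new

Polynomial-time strong refutation with $\widetilde O(n^{k/2})$ clauses is due to Allen, O'Donnell and Witmer [2] and to Barak and Moitra [3]. For fixed even $k$, the known results in time $n^{O(d)}$ are as follows.

- **Raghavendra, Rao and Schramm [7]** discovered the trade-off between density and time. They use symmetrized Kronecker powers and need $\lambda\gg\log^{2k}n$. Bhattiprolu, Guruswami and Lee [4] independently used such powers for random tensors.
- **Ahn [1]** introduced the rescaling in (1), crediting the idea to Bhattiprolu, and needs $\lambda\gg\log^2n$.
- **Wein, El Alaoui and Moore [9, Theorem F.1]** use a different certificate, the Kikuchi matrix, and need $\lambda\gg\log n$. Their proof rests on the matrix Chernoff bound.
- **Hsieh, Kothari and Mohanty [6]** obtain the same rate, even for semirandom instances, by counting walks in a degree-reweighted Kikuchi matrix.
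- **Schmidhuber and Hastings [8]** remove the logarithm for the reweighted Kikuchi matrix when $d\log n\le n^{1-\delta}$, using a finer walk count.

The simplest earlier proofs of the trade-off that I know are those of [9] and [6]. They do not analyze Ahn's algorithm.

This note contributes the identification of Ahn's certificate with a coefficient matrix (Lemma 1), the short proof that results, and the improved bound (3) for this certificate. The trace method and the division of steps into new and old are classical [5], and are also used in [1, 6]. Charging a new clause by its probability of being present also appears in [1, 8]. Section 4 lists the steps of the earlier proofs that are no longer needed. No result from any of these papers is used in the proof.

## 3. The proof

For a tuple $U=(u_1,u_2,\dots)$, write $x^U=x_{u_1}x_{u_2}\cdots$. For a histogram $\alpha$, write $x^\alpha=\prod_i x_i^{\alpha_i}$. Define a polynomial $F$ and a matrix $K$ by

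$$
F(x,y)=\sum_{U,V\in[n]^r}S_{UV}\,x^Uy^V,\qquad F(x,y)^d=\sum_{\alpha,\beta}K_{\alpha\beta}\,x^\alpha y^\beta .
$$

The matrix $K$ is symmetric. Its rows and columns are indexed by the $N=\binom{n+q-1}{q}$ monomials of degree $q$.

### The certificate

**Lemma 1.** $\ \widehat P-\dfrac12=\dfrac{(N\|K\|)^{1/d}}{2m}$.

*Proof.* The coefficient $K_{\alpha\beta}$ is the sum of the entries of $S^{\otimes d}$ whose row has histogram $\alpha$ and whose column has histogram $\beta$. As $\pi$ varies, $\pi(I)$ visits each of the $q!/\alpha!$ tuples with histogram $\alpha$ exactly $\alpha!$ times. So the sum in (1) equals $\alpha!\,\beta!\,K_{\alpha\beta}$.

Hence $R=QKQ^\top/q!$, where $Q_{I\alpha}=\sqrt{\alpha!/q!}$ if $I$ has histogram $\alpha$, and $Q_{I\alpha}=0$ otherwise. The columns of $Q$ are orthonormal, so $\|R\|=\|K\|/q!$. Substitute this in (2). ∎

*Proof of (a).* For $x\in\{\pm1\}^n$, the vector $z=(x^\alpha)_\alpha$ has $N$ entries, each $\pm1$. Therefore

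$$
\big|2m\big(P(x)-\tfrac12\big)\big|^d=|F(x,x)|^d=|z^\top Kz|\le N\|K\|.
$$

Apply Lemma 1. ∎

### The count

**Lemma 2.** *Let $\ell$ be a positive integer, $s=\ell d$ and $\Delta=p(qn)^r$. For a random instance,*

$$
\mathbb E\operatorname{tr}K^\ell\le NB^s,\qquad\text{where } B=3\sqrt{\Delta s}+2s .
$$

*Proof.* Fix $\alpha$. Multiplying out gives

$$
(K^\ell)_{\alpha\alpha}=\sum_{\text{walks}}S_{U_1V_1}\cdots S_{U_sV_s}.
$$

Here a *walk* is a list of $s$ steps $(U_i,V_i)$, cut into $\ell$ blocks of $d$ steps. The monomial $\prod x^{U_i}$ of each block must equal the monomial $\prod x^{V_i}$ of the preceding block. The $U$-monomial of the first block and the $V$-monomial of the last block must equal $x^\alpha$. Each walk occurs once, since it determines all the intermediate matrix indices.

At any step $(U,V)$, the monomial $x^U$ must divide a monomial of degree $q$ that is already determined. This leaves at most $q^r$ choices for $U$, and there are $n^r$ choices for $V$. Thus

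$$
\text{given the earlier steps, there are at most }(qn)^r\text{ possible next steps.} \tag{5}
$$

Call a step $(U,V)$ *old* if $(U,V)$ or $(V,U)$ occurred earlier, and *new* otherwise. Fix $\theta\ge1$. Give each new step weight $p/\theta$ and each old step weight $\theta$. The weight of a walk is the product of the weights of its steps, so a walk with $a$ new steps has weight $p^a\theta^{s-2a}$.

The expected contribution of a walk is at most its weight. Indeed, the entries of $S$ are independent up to symmetry, with $\mathbb ES_{UV}=0$, $|S_{UV}|\le1$ and $\mathbb ES_{UV}^2\le p$. So the expectation vanishes unless each of the $a$ distinct entries is used at least twice. In that case $s\ge2a$, and the expectation is at most $p^a\le p^a\theta^{s-2a}$.

After any initial segment of a walk, the possible new steps have total weight at most $\Delta/\theta$, by (5). The possible old steps number at most $2s$, so they have total weight at most $2s\theta$. By induction on the number of steps, all walks together have weight at most

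$$
(\Delta/\theta+2s\theta)^s .
$$

For $\theta=1+\sqrt{\Delta/s}$ this is at most $B^s$. Sum over the $N$ choices of $\alpha$. ∎

### Choosing the parameters

*Proof of (b).* Since $N\le(e(n+q)/q)^q$ and $(n+q)/q\le(1+1/r)\,n/d$, we have

$$
N^{1/d}\le e^{r+1}(n/d)^r=e^{1+rL}.
$$

Take $\ell=2r\lceil L\rceil$. Then $n\le N\le e^s$ and $s\le4rdL$. Since $\ell$ is even, $\|K\|^\ell\le\operatorname{tr}K^\ell$. Lemma 2 and Markov's inequality give

$$
\Pr\big[\|K\|^{1/d}>e^2B\big]\le Ne^{-2s}\le 1/n .
$$

The number of clauses $m$ is binomial with mean $\mu=pn^k=\lambda d(n/d)^r\ge n$. Chebyshev's inequality gives $\Pr[2m<\mu]\le4/\mu\le4/n$.

Outside these two events, Lemma 1 and the identity $\Delta=r^rd\lambda$ yield

$$
\widehat P-\frac12\le\frac{e^{r+1}(n/d)^r\cdot e^2B}{\lambda d\,(n/d)^r}
\le e^{r+3}\left(6r^{(r+1)/2}\sqrt{\frac L\lambda}+8r\,\frac L\lambda\right).
$$

This proves (3).

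Finally, $\lambda>1$ forces $n\ge2$, so $\sqrt{L/\lambda}+L/\lambda\le2L/\sqrt\lambda\le5\log n/\sqrt\lambda$. Also $\sqrt r\le e^{r/2}$, so $e^rr^{(r+1)/2}\le e^{3r/2}(r+1)^r/r^{r/2}$. Substituting both bounds in (3) gives (4). ∎

## 4. Comparison with the earlier proofs

**Ahn's proof** carries the permutations in (1) through the trace expansion. It groups the terms by even set partitions and proves four separate counting claims. These produce factorials, which the rescaling then cancels. Lemma 1 performs that cancellation first. After it, no permutations, partitions or factorials remain in the trace, and the only structural fact needed is (5).

**The Kikuchi proofs** [9, 6] carry out three tasks. The first and third disappear here.

| Task | Wein, El Alaoui and Moore | Hsieh, Kothari and Mohanty | This note |
|---|---|---|---|
| Relate the matrix to the instance | Count the entries belonging to each clause, then estimate a ratio of binomial coefficients | The same | The definition of $K$ |
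| Bound the norm | Matrix Chernoff bound, as a black box | Walk count with degree-dependent weights | Walk count with two constant weights |
| Handle irregular degrees | Tail bound and union bound over all rows | Reweight the matrix by its degrees | Not needed |

Degrees never appear because Lemma 2 averages over the clauses and their signs at the same time. Clauses with repeated variables need no separate treatment, and neither do levels as large as $d=n$.

Lemma 1 serves only to match Ahn's formulation. A reader who just wants a refutation algorithm can take $\frac12+(N\|K\|)^{1/d}/(2m)$ as the definition of the output and skip that lemma.

**Scope.** Like Ahn's theorem, this result concerns even $k$ and fully random instances. It does not recover the semirandom result of [6] or the logarithm-free rate of [8], both of which use a different certificate.

## References

1. K. Ahn. A simpler strong refutation of random $k$-XOR. *APPROX/RANDOM 2020*, LIPIcs 176, 2:1–2:15. arXiv:2008.03556. (Theorem numbering follows the arXiv version.)
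2. S. R. Allen, R. O'Donnell and D. Witmer. How to refute a random CSP. *FOCS 2015*. arXiv:1505.04383.
3. B. Barak and A. Moitra. Noisy tensor completion via the sum-of-squares hierarchy. *COLT 2016*.
4. V. Bhattiprolu, V. Guruswami and E. Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. *APPROX/RANDOM 2017*.
5. Z. Füredi and J. Komlós. The eigenvalues of random symmetric matrices. *Combinatorica* 1 (1981), 233–241.
6. J.-T. Hsieh, P. K. Kothari and S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. *SODA 2023*. arXiv:2207.10850.
7. P. Raghavendra, S. Rao and T. Schramm. Strongly refuting random CSPs below the spectral threshold. *STOC 2017*. arXiv:1605.00058.
8. A. Schmidhuber and M. B. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672, 2026.
9. A. S. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. *FOCS 2019*. arXiv:1904.03858.
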